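\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Engulfing multi-particle DLA explodes at the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engulfing MDLA is the mass preserving version of multi-particle diffusion-limited aggregation on $\Z^d$ in which surplus particles instantly walk through the aggregate and settle at the first vacant site. Cai, Procaccia and Zhang conjectured that it explodes exactly when the particle density $\lambda$ exceeds $1$, as their rotationally symmetric Pool model does. We find the explosion condition in every dimension, and the conjecture fails for all $d\ge2$: at $\lambda=1$ every cascade is finite, yet the aggregate almost surely becomes infinite in finite time. In the plane the explosion is driven by a fractal boundary. We prove that near the explosion time an aggregate of $N$ sites has at least $N^{1/2+\delta}$ boundary sites.
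\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In multi-particle diffusion-limited aggregation (MDLA), which goes back to \cite{RM}, a cluster in $\Z^d$ feeds on a Poisson cloud of random walks of density $\lambda$. A walker that tries to enter the cluster adds its own site instead, and any other walkers on that site are lost. In one dimension the front is diffusive for $\lambda<1$ \cite{KS}, ballistic for $\lambda>1$ \cite{Sly}, and of order $t^{2/3}$ at $\lambda=1$ \cite{ENS}. For $d\ge2$ linear growth is known at high density \cite{Sly}; see \cite{SS} for the version with exclusion. The main obstacle in higher dimensions is that the growth rate depends on the shape, and the shape is random.

Cai, Procaccia and Zhang \cite{CPZ} removed this obstacle by prescribing the shape. In their Pool model no mass is lost and the aggregate is always a disc. They proved that it explodes for $\lambda>1$ and does not explode for $\lambda=1$. They also proposed a lattice model that preserves mass and leaves the shape free. In this \emph{engulfing MDLA} the surplus walkers move through the aggregate at rate $\gamma$ until they find a vacant site. For $\gamma=\infty$, the last conjecture of \cite[Section 1.3]{CPZ} predicts explosion if and only if $\lambda>1$.\footnote{The verb is missing from the printed conjecture. We read it as ``explodes'', in the sense used throughout \cite{CPZ}: the aggregate is infinite at some finite time.}

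In this paper we determine the explosion condition of this model for all $d$ and $\lambda$. It is $\lambda>1$ in one dimension and $\lambda\ge1$ in every higher dimension. Thus prescribing the shape changes the critical behaviour. The hardest case is the plane, where the argument needs a boundary of dimension strictly greater than one. We prove that the aggregate has such a boundary.

Critical mass preserving fronts on the line were analysed by Dembo and Tsai \cite{DT}, and in continuous space by Blore, Flynn and Hambly \cite{BFH}. These fronts grow like $t^{2/3}$ and do not explode. The closest result to ours is that of Procaccia, Wang and Zhang \cite{PWZ} on percolative MDLA, where each arrival brings a whole percolation cluster with it. They prove that finite updates accumulate at the critical density in $d=2$, and conjecture the same in higher dimensions. Their geometric input comes from planar critical percolation. Engulfing MDLA has no such underlying static model, so the geometry has to be extracted from the dynamics. Dembo and Junge \cite{DJ} recently showed that the boundary of classical DLA grows in proportion to its volume. Here, by contrast, surplus particles fill holes from the inside by the rule of internal DLA, which from a point source produces a disc up to logarithmic errors \cite{LBG,JLS}. Internal DLA driven by critical branching random walks is studied in \cite{AST}.

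\subsection{Preliminaries}
Start with the aggregate $A=\{0\}$ and independent Poisson$(\lambda)$ numbers of \emph{free} particles at the other sites. Sites outside $A$ are called \emph{vacant}, whether or not free particles stand on them. Free particles perform independent rate-one simple random walks. When a free particle at $x$ tries to jump into $A$, it stays at $x$ and becomes \emph{active}. We call this an \emph{arrival} at $x$. Time then stops, and the following moves are made for as long as there are active particles.
\begin{itemize}
\item \emph{Attachment.} If an active particle stands on a vacant site $y$, it settles there for good, $y$ joins $A$, and the free particles at $y$ become active.
\item \emph{Step.} Otherwise one active particle, chosen by a fixed rule, makes a simple random walk step.
\end{itemize}
The moves that follow an arrival form a \emph{cascade}. Its \emph{size} is its number of attachments. Let $T_n$ be the time at which the aggregate reaches $n$ sites. The \emph{explosion time} is $T=\lim_nT_n$. For $t<T$, a subscript $t$ refers to the state at time $t$, after any cascade at that time has ended.

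We write $\partial A$ for the set of vacant neighbours of $A$, and $B(x,r)$ for the closed Euclidean ball. Under $\PP_y$, $Y$ is a rate-one simple random walk from $y$. For functions on $\Z^d$ put $v(U)=\sum_{y\in U\cap\Z^d}v(y)$, $\langle v,w\rangle=\sum_yv(y)w(y)$, and
\[
\Delta v(y)=\frac1{2d}\sum_{y'\sim y}\big(v(y')-v(y)\big),\qquad |\nabla v|(y)=\max_{y'\sim y}|v(y')-v(y)|.
\]
We often use the isoperimetric inequality: a set of volume $n$, in the lattice or in the continuum, has boundary at least $cn^{1-1/d}$. The same bound holds for the boundary inside a cube if the set fills at most half of the cube. Positive constants $c,C$ may change from line to line.

\subsection{Results}

\begin{theorem}[Explosion condition for engulfing MDLA]\label{thm:explode}
The following hold almost surely.
\begin{enumerate}
\item For $\lambda<1$, $T=\infty$.
\item For $\lambda>1$, some cascade is infinite, so $T<\infty$.
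\item For $\lambda=1$, every cascade is finite. Moreover $T=\infty$ if $d=1$, and $T<\infty$ for every $d\ge2$.
\end{enumerate}
\end{theorem}

So the conjectured condition $\lambda>1$ describes when a single cascade is infinite, but for $d\ge2$ it does not describe explosion.

\begin{theorem}[Fractal boundary]\label{thm:boundary}
Let $d=2$ and $\lambda=1$. There is a constant $\delta>0$ such that almost surely
\[
|\partial A_t|\ge|A_t|^{1/2+\delta}\qquad\text{for all $t<T$ close enough to $T$.}
\]
\end{theorem}

The critical explosion rests on the following picture. Arrivals deplete the cloud near the aggregate. Since mass is preserved, the missing mass in a partly filled cube of side $R$ is at most about $R^{d/2}$ (Section \ref{sec:local}). Suppose the boundary in the cube has dimension $\alpha>d/2$. Then the depletion is spread so thinly that a cascade from a typical boundary site hardly feels it, and reaches size nearly $R^d$ with probability about $R^{-d/2}$ (Section \ref{sec:cascade}). The cube therefore fills in time about $R^{d/2-\alpha}$, which is summable over geometric scales. For $d\ge3$ isoperimetry supplies such an $\alpha$. In the plane it gives only $\alpha=1=d/2$. To get past this value we show that a positive fraction of the squares of each size jump from almost empty to almost full in one cascade, so the boundary must wind around them (Section \ref{sec:geometry}).

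\subsection{Open Problems}
\begin{enumerate}
\item What is the boundary dimension of the critical planar aggregate, and at what rate does $|A_t|$ diverge as $t\uparrow T$?
\item The conjecture in \cite{CPZ} has a second part, on the limit shape for finite $\gamma$. We do not address it.
\item Does engulfing MDLA grow linearly for all $\lambda\in(0,1)$ when $d\ge2$? Our method says nothing about small $\lambda$, either here or for the original MDLA.
\end{enumerate}

\section{Kurtz's theorem and the mass balance}

The conditional Poisson description of the free particles is attributed to Kurtz in \cite{KS}. Versions of it are proved in \cite{CPZ,PWZ}. We need the following one. For vacant $y$, let $\Delta_Av(y)$ be defined like $\Delta v(y)$, but with the sum restricted to vacant neighbours.

\begin{lemma}\label{lem:kurtz}
Given all arrivals and moves so far, the numbers of free particles at the vacant sites are independent Poisson variables with means $\rho(y)\in[0,\lambda]$. Between cascades, arrivals at $y$ occur at rate
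\[
f(y)=\frac{\rho(y)}{2d}\,\#\{y'\in A:y'\sim y\},\qquad\text{and}\qquad \partial_t\rho=\Delta_A\rho-f .
\]
An attachment at $y$ activates a Poisson$(\rho(y))$ number of particles. Moves do not change $\rho$ at sites that remain vacant.
\end{lemma}

\begin{proof}
We use induction over arrivals and moves. A step does not involve the free particles. An attachment reveals one of the independent counts and leaves the law of the others unchanged. When a cascade ends, the future trajectories of the free particles form a Poisson process. Mark each trajectory with the time and place of its first attempt to enter the current aggregate. Given that no attempt occurs by time $t$, or that the first one occurs at time $t$ from a given site, the other trajectories form the Poisson process restricted to those with no attempt by time $t$. This follows from the restriction theorem and the Mecke formula \cite{LP}. Their positions are Poisson, with an intensity that solves the heat equation with killing on $A$. That is the displayed equation, and $f(y)$ is the intensity of first attempts from $y$.
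\end{proof}

Define the \emph{deficit} by $\phi=\lambda-\rho$ at vacant sites and $\phi=0$ on $A$. Between cascades $\partial_t\phi=\Delta_A\phi+f$. By the Feynman--Kac formula,
\begin{equation}\label{eq:FK}
\phi_t(y)=\lambda\,\PP_y\big(Y_s\in A_{t-s}\text{ for some }s\in(0,t]\big)
\end{equation}
for vacant $y$, where the history of the aggregate is held fixed. The formula also holds during a cascade at time $t$.

Let $Q$ be the list of active particles. The \emph{state} $(A,Q,\phi)$ is Markov. To follow it through the cascades we use an auxiliary clock, which agrees with time between cascades and gives each move an independent exponential duration of mean one. All martingales and stopping times refer to this clock. The word ``time'' alone, and the letter $t$, refer to the original time.

If $\lambda\le1$, Lemma \ref{lem:kurtz} shows that from any state the size of a new cascade is dominated by the total progeny of a Poisson$(1)$ Galton--Watson tree. Hence \cite{Dwass}, for $m\ge0$,
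\begin{equation}\label{eq:GW}
\PP(\text{size}\ge m)\le C(m+1)^{-1/2},\qquad \EE[\text{size}\wedge m]\le C\sqrt m .
\end{equation}
In particular all cascades are finite.

The next lemma plays the role of the flux condition in \cite{DT}. Put
\[
N=|A|,\qquad D=\phi(\Z^d),\qquad \mathcal M=|Q|-D-(\lambda-1)(N-1).
\]
Let $L_k=1+2^{-k/2}\sup|\mathcal M|$, where the supremum is over all moments at which $N<2^{k+1}$.

\begin{lemma}\label{lem:balance}
We have $\sup_k\EE L_k^2<\infty$, and almost surely $L_k\le k$ for all large $k$. If $t<T_{2^{k+1}}$, then
\begin{equation}\label{eq:balance}
D_t+(\lambda-1)(|A_t|-1)\le L_k2^{k/2}.
\end{equation}
For $\lambda\ge1$, every $T_n$ is almost surely finite.
\end{lemma}

\begin{proof}
Arrivals increase $|Q|$ by one at rate $\sum_yf(y)$, and between cascades $D$ grows at exactly this rate. An attachment at $y$ that activates $\xi$ particles changes $\mathcal M$ by
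\[
(\xi-1)+\phi(y)-(\lambda-1)=\xi-\rho(y).
\]
So $\mathcal M$ is a local martingale started at $0$. Until $N$ reaches $n$ there are at most $n$ arrivals and $n$ attachments, so the expected quadratic variation is at most $(1+\lambda)n$. Doob's inequality bounds $\EE L_k^2$, and Borel--Cantelli gives $L_k\le k$ eventually. Since $Q$ is empty between cascades, \eqref{eq:balance} follows.

On $\{T_n=\infty\}$, \eqref{eq:balance} shows that $D_t$ stays bounded. On the other hand $0\in A$, so \eqref{eq:FK} gives
\[
D_t\ge\sum_y\PP_y(Y\text{ visits }0\text{ by time }t)-n .
\]
The sum is the expected range of $Y$ at time $t$, which tends to infinity. Hence $\PP(T_n=\infty)=0$.
\end{proof}

\section{Explosion condition off criticality (Theorem \ref{thm:explode} (1), (2))}

\begin{proof}[Proof of Theorem \ref{thm:explode} (1)]
Fix $n$ and let $m(t)=\EE[|A_t|\wedge n]$, where $|A_t|=\infty$ for $t\ge T$. Each attachment uses a particle that either arrived or was activated by an earlier attachment. Arrivals occur at total rate at most $\lambda N$, so
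\[
m(t)-1\le\lambda\int_0^tm(s)\,ds+\lambda\big(m(t)-1\big).
\]
Gronwall's inequality gives $m(t)\le e^{\lambda t/(1-\lambda)}$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explode} (2)]
If $t<T$ and $2^k\le|A_t|<2^{k+1}$, then \eqref{eq:balance} gives $(\lambda-1)(2^k-1)\le L_k2^{k/2}$. This fails for all large $k$, so $\sup_{t<T}|A_t|<\infty$. Since every $T_n$ is finite, some cascade must be infinite.
\end{proof}

From now on $\lambda=1$. If $d=1$, arrivals occur at rate at most one and each cascade is finite, so $T=\infty$. It remains to treat $d\ge2$.

\section{A first critical growth bound (Theorem \ref{thm:explode} (3) for $d\ge5$)}

\begin{lemma}\label{lem:heat}
There is $c_*>0$ such that for every set $U$ of $n$ sites and every $0<s\le n^{2/d}$,
\[
\sum_{y\notin U}\PP_y(Y_s\in U)\ge c_*\min(s,\sqrt s)\,n^{1-1/d}.
\]
\end{lemma}

\begin{proof}
For $s\le1$ each boundary edge of $U$ contributes at least $cs$, and isoperimetry applies. For $s>1$, tile $\Z^d$ by blocks of side $b=\lfloor\sqrt s\rfloor$. Then $\PP_y(Y_s=x)\ge cb^{-d}$ whenever $x$ and $y$ lie in equal or adjacent blocks. Call a block heavy if more than half of it lies in $U$. If at least half of $U$ lies outside the heavy blocks, the sum is at least $cn\ge c\sqrt s\,n^{1-1/d}$. Otherwise there are at least $n/(2b^d)$ heavy blocks. There are then at least $c(n/b^d)^{1-1/d}$ adjacent pairs with exactly one heavy block, and each pair contributes at least $cb^d$.
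\end{proof}

\begin{proposition}\label{prop:first}
If $d\ge5$, then $T<\infty$ almost surely. If $d\ge2$, then almost surely $\liminf_k2^{-k/d}\,T_{2^k}<\infty$.
\end{proposition}

\begin{proof}
Let $n=2^k$ and define $s=s_k$ by $c_*\min(s,\sqrt s)\,n^{1-1/d}=2L_k\sqrt n$. Then $s_k\le CL_k^2$, so $s_k\le n^{2/d}$ for all large $k$. Suppose $T_n\le t-s<t<T_{2n}$. Each $y\notin A_{t-s}$ satisfies $\PP_y(Y_s\in A_{t-s})\le\min(s,1)$. Therefore \eqref{eq:FK}, \eqref{eq:balance} and Lemma \ref{lem:heat} give
\[
L_k\sqrt n\ge D_t\ge\sum_{y\notin A_t}\PP_y(Y_s\in A_{t-s})\ge2L_k\sqrt n-\min(s,1)\big(|A_t|-|A_{t-s}|\big).
\]
It follows that $|A_t|-|A_{t-s}|\ge\frac12c_*n^{1-1/d}$. Hence, for all large $k$,
\[
T_{2^{k+1}}-T_{2^k}\le C2^{k/d}s_k .
\]
If $d\ge5$, the right side is eventually at most $Ck2^{k(2/d-1/2)}$, which is summable. For any $d\ge2$ we get $2^{-k/d}T_{2^k}\le o(1)+C\sum_{j<k}2^{(j-k)/d}L_j^2$. The last sum has bounded expectation, so Fatou's lemma proves the second claim.
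\end{proof}

\section{Local estimates at criticality}\label{sec:local}

From now on $d\in\{2,3,4\}$. In Sections \ref{sec:local}--\ref{sec:cascade} and in Proposition \ref{prop:time}, the process starts at time $0$ from an arbitrary state with $A$ and $Q$ finite and $\phi:\Z^d\to[0,1]$ summable. No constant depends on this state.

A \emph{cube} is an axis-parallel cube in $\R^d$, of any side and position. We identify $A$ with the union of the unit cubes centred at its sites, and let $\den(S)$ be the fraction of the volume of a cube $S$ that lies in $A$. We call $S$ \emph{$\theta$-mixed} if $\den(S)\in[\theta,1-\theta]$, and \emph{mixed} if it is $\frac14$-mixed.

A cube $S$ of side $R$ is \emph{fresh} if, in the initial state, the sites within distance $50R$ of $S$ are all vacant and have total deficit at most $1/20$. Since $\partial_t\rho\ge-\rho$, each of these sites satisfies
\begin{equation}\label{eq:third}
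\rho\ge1/3\quad\text{up to time $1$, for as long as it is vacant.}
\end{equation}
We write $S^+$ for the set of sites within distance $2R$ of $S$. Throughout, $r_0$ is a large constant.

\subsection{An exponential supermartingale}
We test the state against a Green function with a vacant pole. Harmonic test functions with a pole are familiar from internal DLA \cite{LBG,JLS}.

Let $g$ be the Green function of simple random walk if $d\ge3$, and minus the potential kernel if $d=2$. Thus $\Delta g=-\one_{\{0\}}$. By \cite[Theorems 4.3.1 and 4.4.4]{LL},
\begin{equation}\label{eq:green}
g(y)=\bar g(|y|)+O(|y|^{-d}),
\end{equation}
where $\bar g(r)=c_dr^{2-d}$ for $d\ge3$ and $\bar g(r)=-\frac2\pi\log r-\text{const}$ for $d=2$. In particular $|\nabla g|(y)\le C(1+|y|)^{1-d}$. For $z\in\Z^d$ and $r\ge r_0$ define
\[
v(y)=v_{z,r}(y)=c\,r^{d/2-2}\big(g(y-z)-\bar g(10r)\big)^+,
\]
with $c$ so small that $v\le1/2$. Then $\Delta v\ge0$ off $z$, and $v$ vanishes outside $B(z,11r)$. Moreover
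\begin{equation}\label{eq:v}
v\ge cr^{-d/2}\text{ on }B(z,5r),\qquad \sum v^2\le C\log r,\qquad \sum\big(|\nabla v|-v/2\big)^+\le C,
\end{equation}
and
\begin{equation}\label{eq:v2}
\sum v^2+\sum|\nabla v|\le C\qquad\text{if }d=2.
\end{equation}
All of these follow from \eqref{eq:green}. For the last bound in \eqref{eq:v}, note that if $C'$ is a large constant and $C'\le|y-z|\le10r-C'$, then $g(y-z)-\bar g(10r)\ge cC'|y-z|^{1-d}$, so $v(y)\ge2|\nabla v|(y)$. Hence only sites within bounded distance of $z$, or of the sphere of radius $10r$ around $z$, contribute. Their total contribution is at most $Cr^{d/2-2}\le C$.

\begin{lemma}\label{lem:super}
Let $v=v_{z,r}$, and let $t$ denote the current time. Then
\[
F^z=\one_{\{z\notin A\}}\prod_{X\in Q}\big(1-v(X)\big)\cdot\exp\Big(\langle v,\phi\rangle-\sum_{y\text{ attached so far}}v(y)^2-\int_0^t\langle|\nabla v|,\phi_s\rangle\,ds\Big)
\]
is a bounded supermartingale.
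\end{lemma}

\begin{proof}
Boundedness is clear, and we may assume that $z$ is vacant. Steps start from sites of $A$, where $1-v$ is superharmonic, so they do not increase $F^z$ in mean. An attachment at $z$ sends $F^z$ to zero. An attachment at $y\ne z$ multiplies $F^z$ on average by
\[
\frac{e^{-\rho(y)v(y)}}{1-v(y)}\,e^{-\phi(y)v(y)-v(y)^2}=\frac{e^{-v(y)-v(y)^2}}{1-v(y)}\le1,
\]
since $v\le1/2$. Between cascades, arrivals contribute the drift $-\langle v,f\rangle F^z$. The exponent has derivative
\[
\langle v,f\rangle+\langle v,\Delta_A\phi\rangle-\langle|\nabla v|,\phi\rangle\le\langle v,f\rangle,
\]
because $\Delta_A$ is symmetric on the vacant sites and $\Delta_Av\le|\nabla v|$. So the total drift is not positive.
\end{proof}

\subsection{The deficit near a mixed cube}

\begin{lemma}\label{lem:deficit}
Let $S$ be a fresh cube of side $R\ge r_0$. With probability at least $1-C/R$, we have $\phi_t(S^+)\le CR^{d/2}\log R$ at every time $t<T\wedge1$ at which $S$ is mixed.
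\end{lemma}

\begin{proof}
For a site $z\in S$ take $v=v_{z,R}$. Freshness shows that $F^z$ starts below $e$. So $z$ is \emph{good}, meaning that $F^z$ never exceeds $eR$, with probability at least $1-1/R$. If $z$ is good and vacant at time $t<T\wedge1$, then \eqref{eq:v} gives, for all $t'\le t$,
\[
\langle v,\phi_{t'}\rangle\le C\log R+\tfrac12\sup_{s\le t}\langle v,\phi_s\rangle .
\]
Hence $\langle v,\phi_t\rangle\le C\log R$. Since $S^+\subset B(z,5R)$, this gives the required bound. By Markov's inequality, with probability at least $1-C/R$ more than seven eighths of the sites of $S$ are good. On that event $S$ contains a good vacant site whenever it is mixed.
\end{proof}

\subsection{Squares that are never mixed}
Suppose the filled part of a square of side $r$ held an excess of $Lr$ particles, with $L$ large. These particles are likely to fill the rest of the square before the cascade ends. Such an excess has probability bounded below, uniformly in $r$. The next lemma makes this precise for many squares at once.

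\begin{lemma}\label{lem:obstacle}
Let $d=2$. There is $p>0$ with the following property. Let $S_1,\dots,S_k$ be fresh squares with sides $r_i\ge r_0$, whose $20r_i$-neighbourhoods are disjoint. Then
\[
\PP\big(\text{each $S_i$ is $\tfrac1{160}$-mixed at some time }t_i<T\wedge1\big)\le(1-p)^k .
\]
\end{lemma}

\begin{proof}
Consider first one square $S$ of side $r$. Let $n_S\le2r^2$ be its number of sites. Let $\tau$ be the first moment before time $1$ at which $Q$ is empty and $S$ is $\frac1{160}$-mixed. If $\tau<\infty$, then at $\tau$ the square contains at least $r^2/200$ occupied sites and at least $r^2/200$ vacant sites.

Put $\eta=L/r$, where $L$ is a constant to be chosen. For an attached site $y$, let $\xi_y$ be the number of particles activated there and $\rho_y$ its conditional mean. Then
\[
\Lambda=\prod_{y\in A\cap S}(1+\eta)^{\xi_y}e^{-\eta\rho_y}
\]
is a martingale started at $1$. For $\xi$ Poisson with mean $\rho$ we have
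\[
\EE\big[(1+\eta)^\xi e^{-\eta\rho}(1-v)^\xi\big]=e^{-\rho v-\eta\rho v},\qquad \EE\big[(1+\eta)^{2\xi}e^{-2\eta\rho}\big]=e^{\eta^2\rho}.
\]
Set $\Theta=e^{2L^2}$. By these identities and the proof of Lemma \ref{lem:super}, both
\[
H=\frac{\Lambda}{4e\,n_S}\sum_{z\in S\cap\Z^2}F^z\exp\Big(\eta\sum_{y\in A\cap S}\rho_yv_{z,r}(y)\Big)
\quad\text{and}\quad
H'=\frac{\Lambda^2}{4\Theta}\,e^{\eta^2\#\{\text{vacant sites of }S\}}
\]
are supermartingales. Each starts at a value at most $1/4$.

At $\tau$, every vacant $z\in S$ has $F^z\ge e^{-C}$, by \eqref{eq:v2}. The exponent in $H$ is then at least $cL$, by \eqref{eq:third} and \eqref{eq:v}. We can therefore fix $L$, independently of $r$, so that $H\ge\Lambda$ at $\tau$. Now let
\[
W=\Theta-\Lambda+H'+H .
\]
This is a supermartingale. It is nonnegative, because $\Theta-\Lambda+\Lambda^2/(4\Theta)$ is a square. It starts at a value at most $\Theta-\frac12$, and at $\tau$ it is at least $\Theta$.

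Build $W_i$ in this way for each $S_i$, and stop it at its own $\tau_i$. It has locally finite variation, and it jumps only at arrivals and moves within distance $12r_i$ of $S_i$. So no two of the $W_i$ jump together. By the product rule, $\prod_iW_i$ is a nonnegative local supermartingale. If all the $\tau_i$ are finite, it is eventually at least $\Theta^k$. The lemma follows with $p=1/(2\Theta)$.
\end{proof}

\section{The boundary in a mixed cube}\label{sec:geometry}

The goal of this section is the following statement.

\begin{proposition}\label{prop:frostman}
There are constants $\kappa\in(0,1)$, $\theta>0$ and $C$ such that the following holds with $\alpha=d/2+\kappa$. Let $\eps\in(0,1]$, and let $S$ be a fresh cube of side $R\ge r_0$. With probability at least $1-R^{-100\eps}$, at every time $t<T\wedge1$ at which $S$ is mixed there is a probability measure $\mu$, on the sites of $\partial A_t$ within distance $1$ of $S$, such that:
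\begin{enumerate}
\item $\mu(B(y,r))\le CR^{\eps\kappa/3}(r/R)^\alpha$ for all $y$ and all $r\ge1$;
\item for each $x$ in the support of $\mu$ and each $1\le r\le R$, the ball $B(x,r)$ contains at least $\theta r^d$ vacant sites.
\end{enumerate}
\end{proposition}

We construct $\mu$ from a tree of nested cubes. In the plane we follow the principle of Aizenman and Burchard \cite{AB} that a curve whose straight runs are sparse has dimension greater than one. Their theorem does not apply directly. Lemma \ref{lem:obstacle} says nothing about thin filaments or cracks, and we also need property (2).

\subsection{Subdividing a cube}
This subsection is deterministic. The \emph{weight} of a cube $U$ is
\[
\Psi(U)=\big(\min\{\den(U),1-\den(U)\}-\tfrac18\big)^+\le\tfrac38 .
\]
Fix an integer $K\ge8$ and a cube $U$ of positive weight. A \emph{family} for $U$ is a collection of subcubes of $U$, called children, which have positive weights, disjoint interiors, and side $1/K$ times that of $U$. Its \emph{gain} is
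\[
\frac{1}{K^{d-1}\Psi(U)}\sum_{\text{children }U'}\Psi(U').
\]
Cut $U$ into $K^d$ equal \emph{cells}, and let $E$ be the union of the cells of density greater than $1/2$. Let $q$ be the smaller of the volume fractions of $E$ and $U\setminus E$. A \emph{wall} is a face shared by a cell in $E$ and a cell not in $E$.

\begin{lemma}\label{lem:children}
\
\begin{enumerate}
\item Given any $m\ge1$ walls, there is a family of gain at least $m/(4dK^{d-1})$ in which each child meets one of these walls.
\item There is always a family of gain at least $c_0=c_0(d)>0$.
\item Let $d=2$. There is an absolute constant $q_0>0$ such that a family of gain at least $4$ exists, unless $q\ge q_0$ and there are at most $32K$ walls.
\end{enumerate}
\end{lemma}

\begin{proof}
Sliding a cell across a wall to the neighbouring cell produces a cube of density exactly $1/2$, and hence of weight $3/8$. Among $m$ walls we can select at least $m/(4d)$ of which no two belong to a common cell. The resulting gain is at least
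\begin{equation}\label{eq:gain}
\frac{3/8}{\Psi(U)}\cdot\frac{m}{4dK^{d-1}},
\end{equation}
which proves (1).

Suppose $q>\Psi(U)/2$. There are at least $cq^{1-1/d}K^{d-1}$ walls, so \eqref{eq:gain} gives a gain of at least $cq^{-1/d}$.

Suppose instead that $q\le\Psi(U)/2$. If $q$ is the fraction of $E$, convexity gives
\[
\Psi(U)\le\big(\den(U)-\tfrac18\big)^+\le K^{-d}\sum_{\text{cells }U'}\big(\den(U')-\tfrac18\big)^+\le K^{-d}\sum_{\text{cells }U'}\Psi(U')+q .
\]
If $q$ is the fraction of $U\setminus E$, the same holds with $1-\den$ in place of $\den$. So the cells of positive weight form a family of gain at least $K/2\ge4$. These two cases prove (2), and together with (1) they prove (3).
\end{proof}

For $d=2$, call $U$ \emph{smooth} if $q\ge q_0$ and there are at most $32K$ walls. Given an integer $M\ge100$, say that a scale $r$ is \emph{flat} at a point $x\in\R^2$ if $B(x,4r)$ contains a segment of length $r$ such that every square of side $2r/M$ centred on the segment is $\frac1{40}$-mixed.

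\begin{lemma}\label{lem:smooth}
There is an absolute constant $c_1\in(0,1)$ such that for every large $M$ there is $n$ with the following property for $K=M^n$. Every smooth square $U$ of side $\ell$ has a family of gain at least $c_1$ such that, at every point of every child, at least $c_1n$ of the scales $\ell M^{-j}$, $1\le j\le n-2$, are flat.
\end{lemma}

\begin{proof}
In this proof $\nabla$ is the continuum gradient, and $c,c',C$ are absolute constants.

\emph{Step 1: almost parallel gradients.} We claim that there is $\eta=\eta(M)>0$ with the following property. If $h:[0,1]^2\to[0,1]$ is $2M$-Lipschitz and
\[
\Big|\int h-\frac12\Big|\le\frac1{20},\qquad \int|\nabla h|-\Big|\int\nabla h\Big|\le\eta,
\]
then $h\in[\frac15,\frac45]$ along some segment of length $1$.

If not, take counterexamples with $\eta\to0$ that converge uniformly to some $h$. Under uniform convergence $\int\nabla h$ is continuous and $\int|\nabla h|$ is lower semicontinuous, so $\int|\nabla h|=|\int\nabla h|$. Thus $h(w)$ is a nondecreasing function of $w\cdot e$ for some unit vector $e$. The condition on the mean shows that $\{h\ge\frac14\}$ and $\{h\le\frac34\}$ both have area greater than $\frac14$. So $h\in[\frac14,\frac34]$ on some chord perpendicular to $e$ that leaves area at least $\frac14$ on each side. Such a chord has length at least $1$. This contradicts uniform convergence.

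\emph{Step 2: smoothing.} Rescale so that $U=[0,1]^2$. Let $\sigma$ be length measure on the walls. Its mass is at most $32$, and the perimeter of $E$ in the plane is at most $36$. Put $s_j=M^{-j}$, let $k_j$ be the uniform probability density on $[-s_j/2,s_j/2]^2$, and set
\[
h_j=k_j*k_{j+1}*\dots*k_{n-1}*\one_E,\qquad1\le j\le n-1.
\]
The function $h_j$ is $(2/s_j)$-Lipschitz. Its convolution kernel is bounded by $s_j^{-2}$ and supported in a square of side $1.2s_j$. Let $U_j(w)$ be the square of side $2s_j$ centred at $w$. Suppose that $U_j(w)\subset U$ and $h_j(w)\in[\frac15,\frac45]$. Then the cells of $E$ contained in $U_j(w)$ have total area at least $s_j^2/5$, and so do the cells outside $E$ contained in it. Consequently
\begin{equation}\label{eq:window}
U_j(w)\text{ is }\tfrac1{40}\text{-mixed}\qquad\text{and}\qquad\sigma(U_j(w))\ge cs_j .
\end{equation}

Let $Z_j=\{w\in[2s_j,1-2s_j]^2:|h_j(w)-\frac12|\le\frac1{20}\}$. The perimeter bound gives $\int|h_j-\one_E|\le Cs_j$. So for large $M$ the sets $\{h_j>\frac34\}$ and $\{h_j<\frac14\}$ both have area at least $q_0/2$ in $[2s_j,1-2s_j]^2$. Apply the $L^1$ Poincar\'e inequality on this square to $h_j$ truncated at the levels $\frac12\pm\frac1{20}$. This gives $\int_{Z_j}|\nabla h_j|\ge c$, and hence $\Area(Z_j)\ge cs_j$.

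\emph{Step 3: many scales are flat.} For $j\le n-2$ let
\[
e_j=k_j*|\nabla h_{j+1}|-|\nabla h_j|\ge0,\qquad Z_j'=\{w\in Z_j:s_je_j(w)\le\eta\}.
\]
For $w\in Z_j'$, apply Step 1 to $h_{j+1}$ on the square of side $s_j$ centred at $w$, and then apply \eqref{eq:window} with index $j+1$. We find that $s_j$ is flat at every point of $B(w,3s_j)$.

The integrals of the $e_j$ telescope, so $\sum_j\int e_j\le\int|\nabla h_{n-1}|\le36$. Also $\Area(Z_j\setminus Z_j')\le\eta^{-1}s_j\int e_j$. Hence $\Area(Z_j')\ge cs_j$ for all but $C/\eta$ indices $j$. Choose $n$ so large that at least $n/2$ indices remain.

For each remaining $j$, let $\Gamma_j$ be the union of the walls that meet $U_j(w)$ for some $w\in Z_j'$. By \eqref{eq:window} and Fubini's theorem,
\[
cs_j^2\le\int_{Z_j'}\sigma(U_j(w))\,dw\le4s_j^2\,\sigma(\Gamma_j).
\]
Thus $\sum_j\sigma(\Gamma_j)\ge c'n$. Since $\sigma$ has mass at most $32$, the walls that belong to at least $c'n/64$ of the sets $\Gamma_j$ have total length at least $c'/2$. There are therefore at least $c'K/2$ of them. Apply Lemma \ref{lem:children}(1) to these walls. A child that meets a wall of $\Gamma_j$ lies in $B(w,3s_j)$ for some $w\in Z_j'$, so $s_j$ is flat at all its points.
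\end{proof}

\subsection{Flat scales are sparse}

\begin{lemma}\label{lem:sparse}
Let $d=2$ and $\beta\in(0,1)$, and let $M$ be large enough in terms of $\beta$. Let $S$ be a fresh square of side $R$, put $R_i=RM^{-i}$, and let $k\ge0$. With probability at least $1-M^{-100k}$, the following holds for all $t<T\wedge1$, all $x\in S$ and all $m\ge1$ with $R_{m+1}\ge r_0$. At most $\beta(m+k)$ of the scales $R_1,\dots,R_m$ are flat at $x$ at time $t$.
\end{lemma}

\begin{proof}
Suppose the conclusion fails for $t,x,m$, and let $I\subset\{1,\dots,m\}$ be the set of flat indices. Round $x$ to the nearest point $x'$ of $R_{m+1}\Z^2$. Given $m$, there are at most $2^mM^{5m}$ possibilities for $(I,x')$.

For $i\in I$, take a segment showing that $R_i$ is flat, and round its endpoints to $R_{i+1}\Z^2$. Given $x'$, there are at most $CM^4$ possibilities for the rounded segment. Every square of side $4R_{i+1}$ centred on it contains a $\frac1{40}$-mixed square of half that side, so it is $\frac1{160}$-mixed. By a fixed rule, choose $\lceil M/1000\rceil$ such squares whose centres are at distance at least $200R_{i+1}$ from each other and from $x'$.

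All the chosen squares are fresh. For index $i$, the neighbourhoods required in Lemma \ref{lem:obstacle} are disjoint and lie in $B(x',5R_i)\setminus B(x',100R_{i+1})$. So they are also disjoint for different $i$. By Lemma \ref{lem:obstacle} and a union bound, the probability of failure is at most
\[
\sum_{m\ge1}2^mM^{5m}\Big(CM^4(1-p)^{M/1000}\Big)^{\beta(m+k)} .
\]
For large $M$ this is at most $M^{-100k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frostman}]
The constant $K$ will be chosen below. Let $J$ be the largest integer with $RK^{-J}\ge r_0$. Starting from the mixed cube $S$, choose a family for each cube, down to depth $J$. Give $S$ mass one, and divide the mass of each cube among its children in proportion to their weights. Since $\Psi(S)\ge\frac18$, a cube $U$ of depth $j$ has mass
\begin{equation}\label{eq:mass}
\frac{\Psi(U)}{\Psi(S)}\cdot\frac{K^{-j(d-1)}}{G(U)}\le\frac{3K^{-j(d-1)}}{G(U)},
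\end{equation}
where $G(U)$ is the product of the gains at its $j$ ancestors.

For $d=3,4$, choose $K$ with $K^{-1/4}\le c_0$ and use Lemma \ref{lem:children}(2). Then \eqref{eq:mass} is at most $3K^{-j\alpha}$, with $\alpha=d-\frac54>\frac d2$.

For $d=2$, choose $\beta$ with $(4/c_1)^{\beta/c_1}\le\sqrt2$. Then choose $M$ large enough for Lemmas \ref{lem:smooth} and \ref{lem:sparse}, and take $K=M^n$ from Lemma \ref{lem:smooth}. Use the family of that lemma at smooth squares, and a family of gain at least $4$ at the others. Work on the event of Lemma \ref{lem:sparse} with $k=\eps\log_MR$, which has probability at least $1-R^{-100\eps}$.

Suppose that $b$ of the $j$ ancestors of $U$ are smooth. At any point of $U$, at least $c_1nb$ of the scales $R_1,\dots,R_{nj-2}$ are then flat. Hence $b\le(\beta/c_1)(j+\eps\log_KR)$, and
\[
G(U)\ge4^j(4/c_1)^{-b}\ge2^{3j/2}\,2^{-(\eps\log_KR)/2}=K^{j\kappa}R^{-\eps\kappa/3},\qquad\kappa=\tfrac32\log_K2 .
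\]
So in all three dimensions a cube of depth $j$ has mass at most $3R^{\eps\kappa/3}K^{-j\alpha}$.

A cube of depth $J$ has bounded side and positive weight, so it meets the unit cube of some site of $\partial A_t$. Move its mass to that site. This defines $\mu$. For $1\le r\le R$, choose a depth $j$ with $RK^{-j}$ comparable to $r$. The ball $B(y,r+1)$ meets a bounded number of cubes of that depth, which gives (1). For $r>R$, (1) is trivial.

Finally, every cube of the tree is at least one eighth vacant. If $x$ is in the support of $\mu$ and $C\le r\le R$, then $B(x,r-1)$ contains a cube of the tree with side at least $cr$. For $r<C$ we use that $x$ itself is vacant. This gives (2).
\end{proof}

\section{The size of a critical cascade}\label{sec:cascade}

We now show that a thin deficit does not reduce the reach of a cascade. The point is that a cascade must attach nearly $r^d$ sites before it travels a distance $r$, and by \eqref{eq:GW} it rarely does so. It therefore rarely meets the deficit at that distance.

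\begin{lemma}\label{lem:cascade}
Fix $\theta,\eps>0$, let $R$ be large in terms of them, and let $1\le\ell\le R$ be a power of $2$. Consider a state with no active particles, with vacant set $V$, and let $x\in\partial A$. Write $B_r=B(x,r)\cap\Z^d$. Suppose that
\begin{enumerate}
\item $|V\cap B_r|\ge\theta r^d$ for all $1\le r\le\ell$;
\item $\phi(B_r)\le R^{-3\eps}r^{d/2}$ for $r=1,2,4,\dots,\ell$.
\end{enumerate}
Then the cascade started by an arrival at $x$ attaches on average at least $cR^{-2\eps}\ell^{d/2}$ sites of $B_\ell$.
\end{lemma}

\begin{proof}
Throughout, $V$ and $\phi$ refer to the state before the cascade. Regard the particles activated by an attachment as the offspring of the particle that settled. Each active particle then has an ancestral path starting at $x$. Call it \emph{$r$-inner} if this path has stayed in $B_r$. An \emph{$r$-exit} is a step by which an $r$-inner particle leaves $B_r$.

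For $r=1,2,4,\dots,\ell$ put $m_r=\lfloor R^{-4\eps}r^d\rfloor$. Let $\tau_r$ be the first moment at which the cascade has ended or has attached $m_r$ sites. We first prove that
\begin{equation}\label{eq:exits}
\EE\big[\text{number of $r$-exits before }\tau_r\big]\le R^{-c'},\qquad c'=c'(\theta,\eps)>0 .
\end{equation}
This is trivial if $m_r=0$. So assume $m=m_r\ge1$, which implies $r\ge R^\eps$.

\emph{Step 1: few steps are made from $V$.} For $z\in B_r$, let $u(z)$ count the steps made from $z$ by $r$-inner particles. Let $g_z(y)=g(y-z)-\min_{|w|\le3r}g(w)$, which is nonnegative on $B_{r+1}$. By \eqref{eq:green}, for $y\in B_r$,
\begin{equation}\label{eq:gsums}
\sum_{z\in B_r}g_z(y)\le Cr^2,\quad\sum_{z\in B_r}g_z(y)^2\le Cr^{4-d}\log r,\quad\sum_{z\in B_r}|\nabla g_z|(y)^2\le C\log r .
\end{equation}
Consider the nonnegative process
\[
\Xi(z)=u(z)+\sum_{X\text{ $r$-inner}}g_z(X).
\]
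A step of an $r$-inner particle from $y$ changes it by an amount with mean zero and variance at most $|\nabla g_z|(y)^2$. If the step is an $r$-exit, a nonnegative term is then dropped. An attachment by such a particle at $y$ changes it by $(\xi-1)g_z(y)$, where $\EE[\xi-1]\le0$ and $\EE(\xi-1)^2\le1$.

Thus $\Xi(z)$ is a supermartingale, and at $\tau_r$ we have $\EE\sum_zu(z)\le Cr^2$. By \eqref{eq:GW}, the expected number of attachments up to $\tau_r$ is at most $C\sqrt m$. Adding up the second moments of the increments and using \eqref{eq:gsums}, we get at $\tau_r$
\[
\sum_{z\in B_r}\EE\,u(z)^2\le\sum_{z\in B_r}\EE\,\Xi(z)^2\le C\big(\sqrt m\,r^{4-d}+r^2\big)\log r .
\]
A site $z\in V$ has $u(z)>0$ only if it has been attached. Cauchy--Schwarz and $d\le4$ now give
\begin{equation}\label{eq:fewsteps}
\EE\,u(V)\le C\big(\sqrt m\,r^{2-d/2}+m^{1/4}r\big)\sqrt{\log r}\le CR^{-\eps}r^2\sqrt{\log R}.
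\end{equation}

\emph{Step 2: an exit needs many steps from $V$.} Let $\eta=R^{\eps/2}r^{-2}$. Let $w(y)=\EE_ye^{-\eta\nu}$, where $\nu$ counts the visits of a discrete-time simple random walk to $V$ before it leaves $B_r$. Then $w=1$ outside $B_r$, and $\Delta w\le\eta\one_V$ in $B_r$. Hence
\[
\#\{r\text{-exits}\}+\sum_{X\text{ $r$-inner}}w(X)-\eta\,u(V)
\]
is a supermartingale. By \eqref{eq:fewsteps}, the left side of \eqref{eq:exits} is at most $w(x)+CR^{-\eps/2}\sqrt{\log R}$.

To bound $w(x)$, let $R^{-\eps/4}r\le r'\le r/4$, so that $\eta r'^2\ge1$. Start a walk in $B_{r'+1}$ and count its visits to $V\cap B_{r'}$ before it leaves $B_{4r'}$. By (1) and \eqref{eq:green}, this count has mean at least $c\theta r'^2$ and second moment at most $Cr'^4$. So it exceeds $c(\theta)r'^2$ with probability at least $c(\theta)$. Apply the strong Markov property along a geometric sequence of at least $c\eps\log R$ such radii, with ratio $4$. Each radius contributes a factor of at most $1-c(\theta)$ to $w(x)$. This proves \eqref{eq:exits}.

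\emph{Step 3: the cascade survives.} Declare a particle \emph{lost}, together with its descendants, when it makes an $r$-exit before $\tau_r$ for some $r\in\{1,2,4,\dots,\ell\}$. This is only bookkeeping and does not alter the dynamics. Call the other active particles \emph{retained}, and let $Z$ be their number at $\tau_\ell$. Let $P$ be the set of sites attached by retained particles up to $\tau_\ell$. By construction $P\subset B_\ell$.

An attachment by a retained particle at $y$ changes the number of retained particles by $-\phi(y)$ in mean. Up to $\tau_\ell$ this number is dominated by one plus a Poisson$(m_\ell)$ variable. So optional stopping and \eqref{eq:exits} give
\[
\EE Z\ge1-CR^{-c'}\log R-\EE\,\phi(P).
\]
If $P\not\subset B_r$, then the cascade has size at least $m_r$. By \eqref{eq:GW} this has probability at most $CR^{2\eps}r^{-d/2}$. Using (2), we obtain
\[
\EE\,\phi(P)\le\phi(B_1)+\sum_{r=1,2,4,\dots,\ell/2}CR^{2\eps}r^{-d/2}\phi(B_{2r})\le CR^{-\eps}\log R .
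\]
Hence $\EE Z\ge\frac12$ for large $R$. Since $Z>0$ forces size at least $m_\ell$, Cauchy--Schwarz and \eqref{eq:GW} give $\EE Z^2\ge cR^{-2\eps}\ell^{d/2}$.

On the other hand, an attachment by a retained particle increases the square of the number of retained particles by at most one in mean, and no other move increases it. So $\EE Z^2\le1+\EE|P|$. As $x$ itself is always attached, the lemma follows.
\end{proof}

\section{Critical explosion (Theorem \ref{thm:explode} (3))}

\begin{proposition}\label{prop:time}
There is $\zeta>0$ such that every fresh cube $S$ of large enough side $R$ satisfies
\[
\EE\int_0^{T\wedge1}\one\{S\text{ is mixed at time }t\}\,dt\le R^{-\zeta}.
\]
\end{proposition}

\begin{proof}
Take $\kappa,\alpha,\theta$ from Proposition \ref{prop:frostman}, and let $\eps=\kappa^2/30$. Call a time $t<T\wedge1$ \emph{productive} if the bound of Lemma \ref{lem:deficit} holds at $t$ and a measure $\mu$ as in Proposition \ref{prop:frostman} exists. This is a property of the state at time $t$. Outside an event of probability at most $C/R+R^{-100\eps}$, every time at which $S$ is mixed is productive.

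At a productive time, for $1\le r\le R$,
\[
\int\phi_t(B(x,r))\,\mu(dx)\le\phi_t(S^+)\sup_y\mu(B(y,r))\le CR^{d/2+\eps}(r/R)^\alpha\log R .
\]
By Markov's inequality, there is a set of sites $x$ of $\mu$-mass at least $\frac12$ on which
\[
\phi_t(B(x,r))\le R^{d/2+2\eps}(r/R)^\alpha=R^{2\eps}(r/R)^\kappa r^{d/2}
\]
for all powers of two $r\in[1,R]$. This set has at least $cR^{\alpha-\eps}$ elements, by the bound on $\mu$ with $r=1$. Each of them satisfies the hypotheses of Lemma \ref{lem:cascade}, with $\ell$ the largest power of $2$ not exceeding $R^{1-5\eps/\kappa}$. By \eqref{eq:third}, each has arrival rate at least $1/(6d)$.

So at productive times the compensator of $|A_t\cap S^+|$ grows at rate at least
\[
cR^{\alpha-\eps}R^{-2\eps}\ell^{d/2}\ge cR^{d+\kappa-3\eps-10\eps/\kappa}\ge cR^{d+\kappa/2}.
\]
But $|A_t\cap S^+|\le CR^d$ at all times. Hence the set of productive times has expected Lebesgue measure at most $CR^{-\kappa/2}$. Any positive $\zeta<\min(\kappa/2,100\eps)$ will do.
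\end{proof}

\begin{lemma}\label{lem:seed}
For every $b>0$ there is $n_0$ with the following property. Suppose that initially $0\in A\subset\{y_1\le0\}$, that $\phi(y)\le e^{-by_1}$ whenever $y_1\ge1$, and that there are at least $n_0$ active particles at $0$. Then $\PP(T\le1)\ge\frac14$.
\end{lemma}

\begin{proof}
For $i\ge0$ let $R_i=(1.001)^iR_0$ and $S_i=[100R_i,101R_i]\times[0,R_i]^{d-1}$. Choose $R_0=R_0(b)$ so large that all the $S_i$ are fresh, Proposition \ref{prop:time} applies to them, and $\sum_iR_i^{-\zeta}\le\frac14$.

Let $z$ be a site within distance $1$ of $S_0$, and put $v=v_{z,200R_0}$. Then $v(0)>0$ by \eqref{eq:v}. No time passes during the initial cascade. So by Lemma \ref{lem:super}, the probability that $z$ is still vacant when it ends is at most
\[
(1-v(0))^{n_0}\exp\Big(\sum v+\sum v^2\Big).
\]
For large $n_0$, the initial cascade therefore fills $S_0$ with probability at least $\frac12$.

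The intersection $S_i\cap S_{i+1}$ has volume $0.9R_i^d$. So $\den(S_i)>\frac34$ implies $\den(S_{i+1})\ge\frac14$. Suppose that the initial cascade fills $S_0$ and that $T>1$. At each time $t\le1$ the aggregate is finite, so there is a first $i$ with $\den(S_i)\le\frac34$, and this cube is mixed. The durations for which the $S_i$ are mixed before time $1$ then add up to at least $1$. By Proposition \ref{prop:time} and Markov's inequality, this has probability at most $\frac14$.
\end{proof}

To finish, we restart the process at moments when the tip of the aggregate has been moving at a positive speed, since the cloud ahead of it is then almost intact. Histories of this kind are also used in \cite{Sly,PWZ}.

\begin{proof}[Proof of Theorem \ref{thm:explode} (3)]
Only $d\in\{2,3,4\}$ remains. Return to the process started from $\{0\}$. By Proposition \ref{prop:first}, almost surely on $\{T=\infty\}$ we have $\limsup_tt^{-1}\max_{x\in A_t}|x|>0$. On this event there are a signed coordinate vector $e$ and a rational $a>0$ for which $\max_{x\in A_t}x\cdot e-at$ is unbounded above. It suffices to show that, for fixed $e$ and $a$, this has probability zero on $\{T=\infty\}$. By symmetry take $e=(1,0,\dots,0)$.

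Suppose an active particle stands on a vacant site $y$ at time $t$. Call this moment a \emph{record} if $y_1-at>x_1-at_x$ for every site $x$ of the current aggregate, where $t_x$ is the time at which $x$ was attached. On the event in question there are records at arbitrarily large times.

At a record, the current aggregate lies in $\{x_1\le y_1-1\}$. Moreover, for $0<s\le t$, every $x\in A_{t-s}$ satisfies
\[
y_1-x_1\ge\max(1,as)\ge(1+as)/2 .
\]
Choose $b>0$ with $\cosh b-1\le ab/2$. Then $\exp(-bY_s\cdot e-abs/2)$ is a supermartingale, and \eqref{eq:FK} gives
\[
\phi(w)\le e^{-b(w_1-y_1+1/2)}\qquad\text{whenever }w_1\ge y_1 .
\]
In particular $\rho(y)\ge1-e^{-b/2}$. So the attachment of $y$ activates at least $n_0$ particles with conditional probability at least $c(a)>0$. If it does, Lemma \ref{lem:seed} applies after translating $y$ to the origin. Thus at every record, the conditional probability of explosion within one further unit of time is at least $c(a)/4$.

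Take the first record, then the first record more than one unit of time later, and so on. By the strong Markov property, this sequence has more than $k$ terms with probability at most $(1-c(a)/4)^k$. It is therefore almost surely finite, which completes the proof.
\end{proof}

\section{Fractal boundary in the plane (Theorem \ref{thm:boundary})}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By Theorem \ref{thm:explode} (3), almost surely $|A_t|\to\infty$ as $t\uparrow T$, and there is a rational $t_0\ge0$ with $t_0<T<t_0+1$. Fix $t_0$, and on $\{t_0<T\}$ restart the process at time $t_0$. The set $A_{t_0}$ is finite and $\phi_{t_0}$ is summable. So for all large $R$, every square of side $R$ at distance at least $51R$ from the origin is fresh.

Let $R$ run through the powers of $2$. Consider those squares of this kind that are unions of unit squares centred at sites and lie within distance $20R^4$ of the origin. There are at most $CR^8$ of them. Apply Proposition \ref{prop:frostman} with $\eps=1$ to each, and use Borel--Cantelli. Almost surely on $\{t_0<T<t_0+1\}$, the following holds for all large $R$ and all $t\in[t_0,T)$. Each of these squares that is mixed at time $t$ has at least $cR^{1+2\kappa/3}$ sites of $\partial A_t$ within distance $1$.

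Now let $t$ be close to $T$, write $N=|A_t|$, and choose $R$ with $R^4\le N<16R^4$. The aggregate is connected, so it lies in $B(0,N)$. Tile $\Z^2$ by blocks of side $R$, and call a block heavy if more than half of it lies in $A_t$.

Suppose that at least half of $A_t$ lies outside the heavy blocks. A block that is not heavy and has $m$ occupied sites contains at least $c\sqrt m\ge cm/R$ boundary sites. Hence $|\partial A_t|\ge cN/R\ge cN^{3/4}$.

Otherwise there are at least $R^2/2$ heavy blocks, and so at least $cR$ adjacent pairs with exactly one heavy block. Sliding one block of such a pair onto the other by unit steps produces a mixed square. These squares have bounded overlap, and all but a bounded number of them are at distance at least $51R$ from the origin. Hence
\[
|\partial A_t|\ge cR^{2+2\kappa/3}\ge cN^{1/2+\kappa/6}.
\]
In both cases the theorem holds with $\delta=\kappa/7$.
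\end{proof}

\end{document}
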